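\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{CAUSAL EVOLUTION OF THE LOCAL-EQUILIBRIUM TEMPERATURE\\ IN IMPERFECT RELATIVISTIC FLUIDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
First-order theories of dissipative relativistic fluids are usually made causal by giving up the equilibrium relation between the temperature and the measured energy and particle densities. We show that this is unnecessary. For a heat-conducting, viscous, particle-creating fluid we find all linearly causal theories that keep this relation and whose fluxes vanish in equilibrium. All of them are stable. For a generic equation of state they exist if and only if the creation rate obeys a sharp bound set by the transport coefficients, which is automatic without creation. Generically they extend to nonlinear theories that are causal and locally well posed near equilibrium, also with gravity. Eckart's frame can be causal, whereas the Landau-Lifshitz frame cannot. If heat is driven by Eckart's force, causality selects the one frame in which the divergence of the heat flow drops out of the temperature law.
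\end{abstract}

\maketitle

\section{Introduction}

The thermal history of the universe is described by a temperature assigned to a moving fluid. When viscosity, heat conduction or particle creation are active, that temperature departs from its adiabatic evolution \cite{Weinberg,CLW}. Silva, Lima and Calv\~ao \cite{SLC} obtained its rate of change in a form valid in any velocity frame, including those of Eckart \cite{Eckart} and of Landau and Lifshitz \cite{LL}. Their derivation rests on local equilibrium: $T$ is the equilibrium function of the energy and particle densities measured by the comoving observer.

To predict $T$, this law must be closed by constitutive relations. As the authors point out, the first-order relations they use are acausal and unstable \cite{HL} and have no well-posed Cauchy problem. Two remedies are known. One promotes the dissipative fluxes to independent fields \cite{IS}. The other stays at first order but adds gradient corrections to the densities \cite{FT,BDN,Kovtun}, and is now highly developed. Necessary and sufficient conditions are known for generic frames \cite{ASN}, there are several strongly hyperbolic formulations \cite{BDN,SGS,SA}, and Armas \cite{Armas} has constructed linearly causal and stable frames for arbitrary equations of state and transport coefficients.

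The second remedy changes the meaning of $T$. The law of Ref.~\cite{SLC} no longer holds exactly, and far from equilibrium the new temperature can differ greatly from Eckart's \cite{PMP}. This price is commonly regarded as unavoidable, causality being said to require a correction to the energy density (see, e.g., Ref.~\cite{BRD}). The closest exception known to us is a linear model of Gavassino, Abboud, Speranza and Noronha \cite{GASN}, whose energy flux is proportional to the acceleration. That model has no heat conduction.

In this paper we show that the local-equilibrium temperature is compatible with causality at first order. Theorem~1 classifies the linearly causal theories of this kind and proves them stable. Theorem~2 says exactly which fluids admit one. Theorem~3 establishes nonlinear causality and local well-posedness near equilibrium. The resulting temperature laws are derived in Sec.~III. We use the known freedom to add the perfect-fluid equations to the constitutive relations \cite{BDN,Kovtun,GMS}. What is new is a family of degenerate choices, for which the highest-order terms of the dispersion relation cancel.

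\section{General Relativistic Theory of Causal Fluids}

We use the signature $(-,+,+,+)$, with $h^{\alpha\beta}=g^{\alpha\beta}+u^\alpha u^\beta$ and $D_\alpha=h_\alpha{}^\beta\nabla_\beta$. An overdot means $u^\alpha\nabla_\alpha$, while $\theta$ and $\sigma_{\alpha\beta}$ are the expansion and the shear. The equations of motion are
\begin{equation}\label{eom}
\nabla_\alpha T^{\alpha\beta}=0,\qquad \nabla_\alpha N^\alpha=\Psi .
\end{equation}
All functions of state are taken to be smooth.

\subsection{Local Equilibrium}

The entropy density $\varsigma(\rho,n)$ obeys $Td\varsigma=d\rho-\mu\,dn$ and $w\equiv\rho+p=T\varsigma+\mu n$. With $\bar\mu=\mu/T$, define
\begin{equation}
C=T\left(\frac{\partial\rho}{\partial T}\right)_{\bar\mu},\qquad
\chi=\frac1T\left(\frac{\partial n}{\partial\bar\mu}\right)_{\rho},\qquad
b_0=\left(\frac{\partial n}{\partial\rho}\right)_{\bar\mu}.
\end{equation}
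The Gibbs law and its integrability condition give
\begin{equation}\label{thermo}
dn=b_0\,d\rho+\chi T d\bar\mu,\qquad
\frac{dT}{T}=\frac{d\rho}{C}-b_0Td\bar\mu,\qquad
dp=w\frac{dT}{T}+nTd\bar\mu .
\end{equation}
We assume $T,w>0$ and thermodynamic stability, which means $C,\chi>0$.

The scalar laws of Ref.~\cite{SLC} involve $\Psi/\theta$, which is singular for a static fluid. We take instead the creation rate and creation pressure
\begin{equation}\label{creation}
\Psi=\xi\theta-\Lambda\mu,\qquad p_c=-\xi\mu,\qquad\Lambda\ge0 .
\end{equation}
The cross coefficient $\xi$ enters with the Onsager-Casimir symmetry \cite{dGM}. Equilibrium is taken at $\mu=0$, unless $\xi$ and $\Lambda$ vanish identically, in which case $\mu$ is arbitrary. Put
\begin{equation}
j=n-\xi-wb_0,\qquad c_0^2=\frac wC,\qquad c_s^2=c_0^2+\frac{j^2}{w\chi},\qquad\gamma=\frac\Lambda\chi .
\end{equation}
Around equilibrium,
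\begin{equation}\label{dp}
\delta(p+p_c)=c_0^2\,\delta\rho+jT\delta\bar\mu .
\end{equation}
Without creation, $j/\chi=(\partial p/\partial n)_\rho$ and $c_s$ is the adiabatic speed of sound. We assume $c_s<1$. The rate $\gamma$ measures the relaxation of the chemical potential.

\subsection{Dissipative Fluxes}

As in Ref.~\cite{SLC}, we keep both a heat flow $q^\alpha$ and a particle drift $\nu^\alpha$, orthogonal to $u^\alpha$, and leave the densities uncorrected:
\begin{align}
T^{\alpha\beta}&=\rho u^\alpha u^\beta+(p+p_c+\Pi)h^{\alpha\beta}+q^\alpha u^\beta+q^\beta u^\alpha-2\eta\sigma^{\alpha\beta},\label{T}\\
N^\alpha&=nu^\alpha+\nu^\alpha .\label{N}
\end{align}
Writing $\sigma^2=\sigma_{\alpha\beta}\sigma^{\alpha\beta}$, the energy and particle balances are
\begin{align}
\dot\rho+(w+p_c+\Pi)\theta+\nabla\!\cdot q+q\cdot\dot u-2\eta\sigma^2&=0,\label{energy}\\
\dot n+n\theta+\nabla\!\cdot\nu&=\Psi .\label{number}
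\end{align}

Global equilibrium requires that Eckart's force $A_\alpha=\dot u_\alpha+D_\alpha T/T$ and the force $G_\alpha=TD_\alpha\bar\mu$ vanish. It is convenient to replace $A_\alpha$ by
\begin{equation}
B_\alpha=A_\alpha+b_0G_\alpha=\dot u_\alpha+D_\alpha\rho/C .
\end{equation}
We consider the theories
\begin{gather}
q=a_1B+a_2G,\qquad \nu'\equiv\nu-b_0q=a_3B+a_4G,\label{vec}\\
\Pi=-\zeta\theta+\pi_1(\dot\rho+w\theta)+\pi_2(\dot n+n\theta-\Psi),\label{scal}
\end{gather}
whose coefficients are arbitrary functions of state. Equations (\ref{vec}) are the most general parity-even vector fluxes of first order that vanish in global equilibrium. Without creation, (\ref{scal}) is the most general scalar flux.

At lowest order the Euler equation reads $B=-jG/w$. The frame-independent combination of the vector fluxes is then
\begin{equation}\label{Sigma}
\nu-\frac{n-\xi}{w}\,q=-\Sigma G,\qquad
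\Sigma=-a_4+\frac jw(a_2+a_3)-\frac{j^2}{w^2}a_1 .
\end{equation}
For $\xi=0$, $\Sigma=\kappa Tn^2/w^2$, where $\kappa$ is the thermal conductivity. The entropy current $S^\alpha=\varsigma u^\alpha+(q^\alpha-\mu\nu^\alpha)/T$ satisfies
\begin{equation}\label{second}
T\nabla_\alpha S^\alpha=\zeta\theta^2+2\eta\sigma^2+\Sigma\,G\cdot G+\Lambda\mu^2
\end{equation}
on solutions, up to terms of third order in the gradients (with $\mu$ counted as first order when particles are created). The physical coefficients are thus $\eta,\zeta,\Sigma,\xi$ and $\Lambda$, and the others are ours to choose. We assume $\eta>0$, $\Sigma>0$, $\zeta\ge0$, and write
\begin{equation}
V=\zeta+\tfrac43\eta,\qquad v=V/w,\qquad d=\Sigma/\chi .
\end{equation}

\subsection{Causality and Stability}

Linearize about a uniform equilibrium in flat space, with perturbations proportional to $e^{st+kx}$. Real wave numbers $K$ correspond to $k=iK$. We call the theory \emph{causal} at this state if the determinant of the linearized equations is hyperbolic, in G\aa rding's sense, with respect to every timelike covector. This is the condition for a retarded Green function supported in the light cone.

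We need two standard facts (Ref.~\cite{Hormander}, Sec.~12.4; see also Refs.~\cite{HK,BDN,Gavassino}). First, causality requires of each factor of the determinant that
\begin{itemize}
\item[(H1)] the coefficient of $s^m$ is nonzero, where $m$ is its total degree in $(s,k)$;
\item[(H2)] its part of degree $m$ vanishes only for real $s/k$ with $|s/k|\le1$.
\end{itemize}
Second, if (H1) and (H2) hold and no mode grows in the rest frame, then the theory is causal and no mode grows in any inertial frame.

Each transverse polarization contributes the factor
\begin{equation}\label{shear}
a_1s^2+ws-\eta k^2 ,
\end{equation}
so causality requires $a_1\ge\eta>0$. We write $a_1=w\tau$. The sign is opposite to that in Eckart's law, where $a_1=-\kappa T$.

In the longitudinal sector let $U$ be the velocity and $z=T\delta\bar\mu$, so that $G=kz$ and $B=sU+k\delta\rho/C$. Use the two balances to eliminate the time derivatives from (\ref{scal}), which leaves the determinant unchanged. With $\pi_0=\pi_1+b_0\pi_2$, we obtain
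\begin{align}
s\,\delta\rho+k(wU+q)&=0,\nonumber\\
\chi(s+\gamma)z+k(jU+\nu')&=0,\label{lin}\\
wB+sq+jkz-Vk^2U-k^2(\pi_0q+\pi_2\nu')&=0.\nonumber
\end{align}
Introduce
\begin{equation}
\epsilon_1=\pi_0a_1+\pi_2a_3,\qquad\epsilon_2=\pi_0a_2+\pi_2a_4,\qquad J=a_1a_4-a_2a_3,
\end{equation}
and note that $a_4\epsilon_1-a_3\epsilon_2=\pi_0J$ and $a_1\epsilon_2-a_2\epsilon_1=\pi_2J$. Multiplying the first equation by $k/C$ and trading $\delta\rho$ for $B$, the determinant becomes, up to a sign,
\begin{equation}
\Delta=\begin{vmatrix}
a_2k^3/C & c_0^2k^2-s^2 & s+a_1k^2/C\\
\chi(s+\gamma)+a_4k^2 & jk & a_3k\\
k(j+a_2s-\epsilon_2k^2) & -Vk^2 & w+a_1s-\epsilon_1k^2
\end{vmatrix},
\end{equation}
where the columns refer to $z$, $U$ and $B$. Expansion along the second column gives
\begin{align}
\Delta={}&(s^2-c_0^2k^2)\left[\chi(s+\gamma)(w+a_1s-\epsilon_1k^2)+(wa_4-ja_3+Js-\pi_0Jk^2)k^2\right]\nonumber\\
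&+jk^2\left[(wa_2-ja_1+\pi_2Jk^2)k^2/C-s(j+a_2s-\epsilon_2k^2)\right]\nonumber\\
&-Vk^2\left[Jk^4/C+a_4sk^2+\chi(s+\gamma)(s+a_1k^2/C)\right].\label{Delta}
\end{align}

The highest power of $s$ is $s^4$, with coefficient $\chi a_1$. Hence (H1) holds if and only if all terms of degree five and six cancel. Taking in turn the coefficients of $s^2k^4$, $k^6$, $s^3k^2$ and $sk^4$, this means
\begin{equation}\label{cancel}
\pi_0J=0,\qquad(j\pi_2-V)J=0,\qquad J=\chi\epsilon_1,\qquad j\epsilon_2=V(a_4+\chi a_1/C).
\end{equation}
If $J\neq0$, then $\pi_0=0$ and $j\pi_2=V$, so that $j\epsilon_2=Va_4$. The last condition then gives $a_1=0$, which is excluded. Therefore $J=0$. It follows that $\epsilon_1=0$, then $\epsilon_2=0$, and finally $a_4=-\chi a_1/C$. Conversely, these values solve (\ref{cancel}).

The solution has a simple meaning. Since $J=0$, the drift is parallel to the heat flow, $\nu=bq$, with $b=b_0+a_3/a_1$. Since $a_2a_3=a_1a_4\ne0$, we have $Y\equiv b_0-b\neq0$ and $a_2=\chi a_1/(CY)$. Using (\ref{thermo}), we find
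\begin{equation}\label{form}
q_\alpha=w\tau\left[\dot u_\alpha+\frac{D_\alpha n-bD_\alpha\rho}{CY}\right],\qquad\nu_\alpha=bq_\alpha,\qquad\pi_1=-b\pi_2 .
\end{equation}
Thus the heat flow must be driven by the gradient of the one combination of densities, $\delta n-b\,\delta\rho$, that it does not transport. With
\begin{equation}\label{x}
x_1=c_0^2+\frac{j}{CY},\qquad x_2=c_0^2-\frac{jY}{\chi},
\end{equation}
Eq.~(\ref{Sigma}) gives
\begin{equation}\label{tau}
\tau x_1x_2=c_0^2d,\qquad x_1+x_2=c_s^2+d/\tau .
\end{equation}
The choice of frame $b$ therefore fixes the relaxation time $\tau$.

Equations (\ref{Sigma}) and (\ref{Delta}) now yield
\begin{align}
\frac{\Delta}{\chi w}={}&\tau s^4+(1+\gamma\tau)s^3+\left[\gamma+(\tau c_s^2+d+v)K^2\right]s^2\nonumber\\
&+(1+\gamma\tau)y_*K^2s+c_0^2K^2\left[\gamma+(d-\gamma v\tau)K^2\right],\label{quartic}
\end{align}
where
\begin{equation}
y_*=\frac{c_s^2+\gamma\tau(c_0^2+v/\tau)}{1+\gamma\tau}.
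\end{equation}
The part of degree four is $k^4F(s^2/k^2)$, with
\begin{align}
F(y)&=\tau y^2-(\tau c_s^2+d+v)y+c_0^2(d-\gamma v\tau)\nonumber\\
&=\tau(y-x_1)(y-x_2)-v(y+c_0^2\gamma\tau).\label{F}
\end{align}
This convex function is negative at two useful points:
\begin{align}
F(c_s^2)&=-(c_s^2-c_0^2)d-c_s^2v-c_0^2\gamma v\tau<0,\label{F1}\\
F(c_0^2+v/\tau)&=-(\tau c_0^2+v)(c_s^2-c_0^2)-dv/\tau-c_0^2\gamma v\tau<0.\label{F2}
\end{align}
By (\ref{F1}) it has two real roots $y_-<c_s^2<y_+$. So (H2) is equivalent to $F(0)\ge0$ and $F(1)\ge0$, that is, to
\begin{equation}\label{window}
\gamma v\tau\le d,\qquad v+(1-c_0^2)d\le\tau\left(1-c_s^2-c_0^2\gamma v\right).
\end{equation}
For $\tau>0$ the second inequality implies $\tau>v>\eta/w$, so the transverse condition is automatic.

It remains to examine stability. The roots of (\ref{shear}) are damped for real $K\neq0$. Under (\ref{window}), the coefficients $p_i$ of $s^i$ in (\ref{quartic}) are all positive for real $K\ne0$. By the Routh-Hurwitz criterion, the roots then have negative real parts provided that
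\begin{equation}
p_3p_2p_1-p_4p_1^2-p_3^2p_0=(1+\gamma\tau)^2\left[\gamma(y_*-c_0^2)K^2-F(y_*)K^4\right]
\end{equation}
is positive. Now $y_*$ is a convex combination of the arguments in (\ref{F1}) and (\ref{F2}). Hence $y_*\ge c_0^2$ and $F(y_*)<0$, as required. At $K=0$ the quartic is $s^2(\tau s+1)(s+\gamma)$. We have proved the following classification.

\begin{theorem}
A theory of the form (\ref{creation}), (\ref{T}), (\ref{N}), (\ref{vec}), (\ref{scal}) is causal at an equilibrium state if and only if, at that state, it has the form (\ref{form}) with $b\ne b_0$ and $\tau>0$, and obeys (\ref{window}). Every such theory is linearly stable in every inertial frame.
\end{theorem}

Which fluids admit such a theory? By (\ref{x}),
\begin{equation}
\frac{x_1x_2}{c_0^2}=c_0^2-\frac{j^2}{w\chi}+j\left(\frac1{CY}-\frac Y\chi\right).
\end{equation}
If $j\ne0$, this maps each half-line $Y>0$ and $Y<0$ bijectively onto the real axis. By (\ref{tau}), every $\tau>0$ then occurs in exactly two frames. For $\gamma=0$, any sufficiently large $\tau$ satisfies (\ref{window}). For $\gamma>0$, (\ref{window}) is solvable precisely when the largest allowed value, $\tau=d/(\gamma v)$, satisfies its second inequality. If $j=0$, all frames give $\tau=d/c_s^2$. Inserting these values gives the answer.

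\begin{theorem}
Fix the equilibrium state and the physical coefficients. If $j\neq0$, a causal theory of the above form exists if and only if
\begin{equation}\label{bound}
\gamma v\,(v+d)\le(1-c_s^2)\,d .
\end{equation}
In particular, one always exists if $\Lambda=0$. If $j=0$, one exists if and only if
\begin{equation}\label{bound0}
\gamma v\le c_s^2,\qquad c_s^2v(1+\gamma d)\le(1-c_s^2)^2d .
\end{equation}
\end{theorem}

The product $\gamma v$ is a cross-effect between particle creation and viscosity. By (\ref{F}), it changes the speeds of the wave fronts.

\subsection{Nonlinear Regime}

To extend (\ref{form}) beyond the linear level, choose a function $\varphi(\rho,n)$ with $\varphi_n\equiv(\partial\varphi/\partial n)_\rho\ne0$ whose level curves are straight lines. Their slope $b=(\partial n/\partial\rho)_\varphi$ is then a function of $\varphi$ alone. For example, $\varphi=n-b\rho$ with constant $b$ realizes any frame. Define $Y$, $x_1$, $x_2$ and $\tau$ at each state by the formulas above, and put $f=(CY\varphi_n)^{-1}$ and $y_T=\eta/(w\tau)$. We take
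\begin{equation}\label{NL}
q_\alpha=w\tau(\dot u_\alpha+fD_\alpha\varphi),\qquad\nu_\alpha=bq_\alpha,\qquad\Pi=-\zeta\theta+\varpi Z,
\end{equation}
where
\begin{equation}\label{Z}
Z=\frac{\dot n+n\theta-\Psi-b(\dot\rho+w\theta)}{CY}=f\dot\varphi+x_1\theta+\frac{\Lambda\mu}{CY},
\qquad\varpi=\frac{V}{x_1-y_T}.
\end{equation}
These relations are of the form (\ref{form}). The value of $\varpi$ plays no role in the linear theory. It is chosen to keep the double shear characteristic from splitting out of equilibrium.

Subtract $b$ times (\ref{energy}) from (\ref{number}). The divergence of $q$ cancels, and the particle balance can be replaced by
\begin{equation}\label{E}
E\equiv Z-\frac{b\left[(p_c+\Pi)\theta+q\cdot\dot u-2\eta\sigma^2\right]-b'(\varphi)\,q\cdot D\varphi}{CY}=0 .
\end{equation}
Take $\rho$, $\varphi$ and $u^\alpha$ as the unknowns. Both $E$ and $T^{\alpha\beta}$ depend only on these fields and on the first derivatives of $\varphi$ and $u^\alpha$. No derivative of $\rho$ occurs in them, which is why the level curves must be straight in this construction.

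Fix an equilibrium state at which $\tau>0$, the inequalities (\ref{window}) are strict, and
\begin{equation}\label{generic}
y_T\ne x_1,\qquad F(y_T)\neq0 .
\end{equation}
Then $y_-$, $y_+$ and $y_T$ are distinct numbers in $(0,1)$. Let $\mathcal O$ be a small neighborhood of this state in the space of $\rho$, $\varphi$ and the rest-frame components of $\dot\varphi$, $D\varphi$, $\dot u$, $\theta$ and $\sigma$.

\emph{Characteristics.} Let $\ell_\alpha$ be a real covector with rest-frame components $(s,k\mathbf e)$, where $|\mathbf e|=1$. The principal symbol is obtained by making the variations
\begin{equation}\label{var}
\delta\rho=r,\qquad\delta(\nabla_\alpha\varphi)=\ell_\alpha\psi/f,\qquad\delta(\nabla_\alpha u^\beta)=\ell_\alpha U^\beta,\qquad U\cdot u=0
\end{equation}
in $E$ and in $\ell_\alpha T^{\alpha\beta}$. Its determinant $P(\ell)$ is a real homogeneous polynomial of degree eight. At equilibrium it is the top-degree part of the determinant found above,
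\begin{equation}\label{Peq}
P\propto(s^2-y_Tk^2)^2(s^2-y_-k^2)(s^2-y_+k^2).
\end{equation}
Out of equilibrium, split $U$ into parts $U_L$ and $U_T$ along and across $\mathbf e$. For $r=0$ we have
\[
\delta q=w\tau(sU+k\psi\,\mathbf e),\qquad\delta Z=s\psi+x_1kU_L .
\]
Since $\varpi x_1-V=\varpi y_T$, the equations $\ell_\alpha\delta T^{\alpha\beta}=0$ with $r=0$ read exactly
\begin{align}
w\tau k\,(sU_L+k\psi)&=0,\nonumber\\
w\tau s\,(sU_L+k\psi)+\varpi k\,(s\psi+y_TkU_L)&=0,\label{char}\\
w\tau(s^2-y_Tk^2)\,U_T&=0.\nonumber
\end{align}
When $s^2=y_Tk^2\neq0$, they are solved by an arbitrary $U$ with $\psi=-sU_L/k$. The remaining equation, $\delta E=0$, is one linear condition on this three-dimensional space. The kernel of the symbol therefore has dimension at least two, whatever the background gradients.

Set $k=1$ and use the continuity of the roots of $P$, which is uniform on the sphere of directions $\mathbf e$. If $\mathcal O$ is small, the four simple roots of (\ref{Peq}) remain simple, real, nonzero and smaller than one in modulus. Near each of $\pm\sqrt{y_T}$ there are only two roots, counted with multiplicity. By the previous paragraph they coincide at $\pm\sqrt{y_T}$, and the kernel there has dimension exactly two.

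Consequently $P=(s^2-y_Tk^2)Q$, where $Q$ is strictly hyperbolic of degree six with respect to $u_\alpha$ and has no timelike or null zeros. A strictly hyperbolic polynomial is strictly hyperbolic with respect to every covector in its cone of hyperbolicity \cite{Hormander}. Thus $Q$ has this property for every timelike covector.

\emph{Reduction to first order.} Near a point of a spacelike hypersurface $t=0$, choose coordinates with $\partial_t=u$ at that point. Let $X=(\varphi,u^i)$, and treat $X_\alpha=\partial_\alpha X$ as independent. The $21$ unknowns $W=(X,X_\alpha,\rho)$ obey the quasilinear system
\begin{equation}\label{first}
\partial_tX=X_0,\qquad\partial_tX_i=\partial_iX_0,\qquad\partial_tE=0,\qquad\nabla_\alpha T^{\alpha\beta}=0 .
\end{equation}
The constraints $X_i=\partial_iX$ and $E=0$ are preserved along the $t$-lines. Hence (\ref{first}), with these constraints on the data, is equivalent to (\ref{eom}). The free data are $\rho$, $\varphi$, $u^i$ and $\partial_tu^i$, since $E=0$ determines $\partial_t\varphi$.

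Write $\ell=\omega\,dt+\ell_i\,dx^i$. For $\omega\ne0$, the first two equations force $\delta X=0$ and $\delta X_\alpha\propto\ell_\alpha$, which is (\ref{var}). The symbol of (\ref{first}) therefore has the same kernel as before, and its determinant is proportional to $\omega^{13}P(\ell)$. As $P(dt)\neq0$, the system can be solved for $\partial_tW$.

For $\omega=0$ and $\ell_i\ne0$, we have $s=0$ at the chosen point, so $P\ne0$ there and nearby. The five rows coming from $\partial_tX$ and $\partial_tE$ vanish, and the twelve coming from $\partial_tX_i$ have rank four. The whole symbol has rank at most eight, so the root $\omega=0$ has $13$ independent eigenvectors. All eigenvalues are thus real and semisimple, with constant multiplicities.

Gravity is included by using harmonic gauge and adding the ten components of the metric to $X$. The reduced Einstein equations are wave equations whose source $T^{\alpha\beta}$ contains no derivative of $W$. The symbol is therefore block triangular, and its determinant acquires the factor $\omega^{30}(g^{\alpha\beta}\ell_\alpha\ell_\beta)^{10}$. The two null roots differ from all the fluid roots, and each has ten eigenvectors. At $\omega=0$ the fifty new rows have rank at most twenty, which supplies thirty more eigenvectors. The conclusion is unchanged.

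\emph{Existence and causality.} A quasilinear system with real semisimple eigenvalues of constant multiplicity has a smooth symbolic symmetrizer. It is locally well posed in the Sobolev spaces $H^N$ with $N>5/2$, and its linearization obeys an $L^2$ energy estimate \cite{Metivier}. We apply this to (\ref{first}) after cutting off the data near the chosen point.

The difference of two smooth solutions obeys a linear system with the same principal symbol. If they have the same data on a spacelike hypersurface near a point, pass to the time function $t+|\mathbf x|^2$, treating the field components as scalars. Extended by zero to $t<0$, the difference has compact support on the new slices, and the $L^2$ estimate shows that it vanishes near that point (see also Ref.~\cite{Metivier14}). This holds for every spacelike hypersurface, because $Q$ is strictly hyperbolic for every timelike covector. Sweeping out a domain of dependence by such hypersurfaces gives uniqueness throughout it, and allows the local solutions to be patched. With gravity, the harmonic gauge propagates because $\nabla_\alpha T^{\alpha\beta}=0$, and geometric uniqueness follows in the usual way \cite{CB}. We have thus obtained the following result.

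\begin{theorem}
Suppose that $\tau>0$, that (\ref{window}) holds strictly and that (\ref{generic}) holds at an equilibrium state. In a neighborhood $\mathcal O$ of that state, the theory (\ref{NL}) is strongly hyperbolic and locally well posed, on a given spacetime or coupled to Einstein's equations. Smooth data on a spacelike hypersurface that take values in $\mathcal O$ and satisfy the constraints have a unique local development. While it remains in $\mathcal O$, the solution at an event depends only on the data in the causal past of that event.
\end{theorem}

Condition (\ref{generic}) is harmless when $j\ne0$. With $\bar\eta=\eta/w$, Eqs.~(\ref{tau}) and (\ref{F}) give
\begin{align*}
\tau F(y_T)&=\bar\eta(\bar\eta-d-v)+\tau(c_0^2d-c_s^2\bar\eta)-c_0^2\gamma v\tau^2,\\
\tau^2(y_T-x_1)(y_T-x_2)&=\bar\eta(\bar\eta-d)+\tau(c_0^2d-c_s^2\bar\eta).
\end{align*}
Neither polynomial in $\tau$ vanishes identically, since $\bar\eta<v$ and $c_0<c_s$. If (\ref{bound}) is strict, the inequalities (\ref{window}) hold strictly on an open interval of $\tau$, and (\ref{generic}) removes finitely many points from it. Theorem~3 then applies with a suitable constant $b$. In particular, it applies to \emph{every} fluid without creation that has $(\partial p/\partial n)_\rho\neq0$, whatever its viscosities and conductivity.

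\section{Temperature Evolution Law}

From now on the subscripts $n$ and $T$ on $\rho$ and $p$ denote partial derivatives in the variables $(n,T)$. Equations (\ref{energy}) and (\ref{number}), with the identity $w-n\rho_n=Tp_T$, give the law of Ref.~\cite{SLC},
\begin{equation}\label{law}
\rho_T\dot T=-(Tp_T+p_c+\Pi)\theta+2\eta\sigma^2-q\cdot\dot u-\nabla\!\cdot q+\rho_n(\nabla\!\cdot\nu-\Psi).
\end{equation}
It is exact in all the theories above, because the densities carry no corrections. Under the hypotheses of Theorem~3 it is now part of a causal, well-posed evolution.

For small perturbations the other fields can be eliminated altogether. By (\ref{quartic}),
\begin{align}
&(1+\tau\partial_t)\left[\partial_t(\partial_t^2-c_s^2\nabla^2)+\gamma(\partial_t^2-c_0^2\nabla^2)\right]\delta T\nonumber\\
&\qquad=\nabla^2\left[(d+v)\partial_t^2+\gamma v\,\partial_t-c_0^2(d-\gamma v\tau)\nabla^2\right]\delta T .\label{closed}
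\end{align}
This closed equation holds in every causal theory of the class and depends on the frame only through $\tau$. Its fronts travel with speeds $\sqrt{y_\pm}\le1$. We now look at particular frames, assuming $n,\rho_n,p_T>0$.

In the Landau-Lifshitz frame $q=0$, and hence $\tau=0$. No choice of the remaining coefficients is causal.

In the Eckart frame $b=0$, and we may take $\varphi=n$. Let $\xi=0$. Adding to Eckart's law $q=-\kappa TA$ the multiple $(\kappa/p_T)(w\dot u+Dp)$ of the Euler equation removes the temperature gradient:
\begin{equation}\label{eckart}
q_\alpha=\frac{\kappa}{p_T}\left(n\rho_n\dot u_\alpha+p_nD_\alpha n\right),\qquad\nu_\alpha=0 .
\end{equation}
This is one member of the family of heat laws written down in Ref.~\cite{GMS}. Eliminating the acceleration instead, as in Ref.~\cite{SGG}, gives $\tau=0$.

The flux (\ref{eckart}) vanishes in equilibrium and involves only $\dot u$ and $Dn$, so it has the form (\ref{form}). We read off $w\tau=\kappa n\rho_n/p_T$ and $x_1=p_n/\rho_n$, while (\ref{dp}) gives $x_2=p_T/\rho_T$. Moreover, $Z=0$ is now the particle balance itself, so that $\Pi=-\zeta\theta$. Only the heat law of Eckart's theory has been changed. Without creation, the condition $F(1)\geq0$ shows that the theory is causal and stable if and only if
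\begin{equation}\label{prandtl}
\kappa n\,(\rho_n-p_n)\left(\frac1{p_T}-\frac1{\rho_T}\right)\ \ge\ \zeta+\frac43\eta .
\end{equation}

Suppose next that we keep Eckart's force, so that both vector fluxes are proportional to $A_\alpha$. By (\ref{form}), $\delta n-b\,\delta\rho$ must then be proportional to $\delta T$. Causality thus leaves a single frame,
\begin{equation}\label{thermal}
q_\alpha=\rho_n\nu_\alpha=w\tau\left(\dot u_\alpha+\frac{D_\alpha T}{T}\right).
\end{equation}
\emph{This is precisely the frame in which the two divergences in the temperature law (\ref{law}) cancel at the linear level.} For $\xi=0$, matching $q-w\nu/n=-\kappa TA$ gives $w\tau=\kappa n\rho_n/p_T$ once more. Without creation, the condition for causality is therefore again (\ref{prandtl}).

The cancellation extends to the nonlinear theory when the isotherms are straight lines, $\rho=ne(T)+\rho_r(T)$. This covers ideal gases and their mixtures with radiation. Taking $\varphi=T$ and $b=1/e(T)$, we obtain the exact law
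\begin{equation}\label{newlaw}
\rho_T\dot T=-(Tp_T+p_c+\Pi)\theta+2\eta\sigma^2-e\Psi-w\tau\left(\dot u+\frac{DT}{T}\right)\!\cdot\!\left(\dot u+\frac{e'}{e}DT\right).
\end{equation}
It contains no second derivative of any field, although the fluid conducts heat. The conduction is carried by the expansion $\theta$, since particles drift across the flow lines of this frame.

For an ideal gas with specific heat $c_v=e'(T)$, the criterion (\ref{prandtl}) becomes
\begin{equation}
\kappa(e-T)\left(1-\frac1{c_v}\right)\ge\zeta+\frac43\eta .
\end{equation}
For massless particles with $\zeta=0$ this is $\eta\le\kappa T$. Here $j=0$, so no other frame does better. The quartic scalar gas of Ref.~\cite{BRD} has $\eta=\kappa T$ and lies exactly on the boundary. It is linearly causal and stable with no correction to its energy density. A nonrelativistic monatomic gas of mass $M$, with $\kappa=15\eta/4M$, narrowly violates (\ref{prandtl}). It has $j\neq0$, however, so Theorems~2 and 3 supply other frames.

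A similar estimate can be made for the cosmic plasma. Suppose that radiation dominates the pressure and the heat capacity, so that $p_T/\rho_T\simeq1/3$, $p_n/\rho_n\simeq0$ and $\zeta\simeq0$. With Weinberg's radiative coefficients \cite{Weinberg}, $\eta=\kappa T/5$, and (\ref{prandtl}) reduces to $3\rho_{\rm matter}/4\rho_r\gtrsim2/5$. This ratio is about $0.6$ near decoupling, the epoch for which Ref.~\cite{SLC} proposed its temperature law.

Three limitations should be kept in mind. The second law (\ref{second}) is established through second order in the gradients, as is usual for causal first-order theories. Theorem~3 is local in time and concerns states near equilibrium. Finally, the necessity statements in Theorems~1 and 2 refer to the class (\ref{vec})--(\ref{scal}). They do not cover frames whose fluxes persist in global equilibrium, such as those of Refs.~\cite{GASN,Armas}.

\end{document}
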